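\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cthm}{Theorem}
\newtheorem{que}[cthm]{Question}

\newcommand{\opn}{\operatorname}
\newcommand{\kk}{\Bbbk}
\newcommand{\kbar}{\overline{\Bbbk}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\link}{\rightsquigarrow}

\title{Cliques in noetherian PI rings need not be localizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a two-sided noetherian PI ring of Krull dimension $1$ with a clique of maximal ideals that is not localizable. This answers in the negative the question, dating from the 1980s, whether the second layer condition makes every clique of a noetherian ring localizable. There are PI examples over a field $\kk$ precisely when $\kk$ is countable. We also obtain a noetherian PI domain in which the elements regular modulo a clique satisfy neither Ore condition, and an example in which no flat epimorphism can take the place of the missing localization.
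\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Rings are associative and have a unit, and noetherian means left and right noetherian. A PI ring is a ring satisfying a monic polynomial identity. Finite sets count as countable.

A commutative ring can be localized at any prime ideal, and much of commutative algebra rests on this fact. For a prime $P$ of a noncommutative noetherian ring $R$, the natural set to invert is the set $\CC(P)$ of elements which are regular modulo $P$, but it is often not an Ore set. One obstruction comes from \emph{links} between primes: an Ore set contained in $\CC(P)$ is also contained in $\CC(Q)$ for every prime $Q$ linked to $P$. The connected components of the graph of links are called \emph{cliques}, so the best one can hope for is to invert
\[
\CC(X)=\bigcap_{P\in X}\CC(P)
\]
for a clique $X$. One calls $X$ \emph{right localizable} if $\CC(X)$ is a right Ore set, the ring of fractions $R_X$ has artinian factors $R_X/PR_X$ for $P\in X$, and the ideals $PR_X$ are its only right primitive ideals. \emph{Classical} localizability asks in addition for a condition on injective hulls, which will play no role in our examples.

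Jategaonkar \cite{Jat} isolated the hypothesis under which this theory works well, the \emph{second layer condition}. It holds for enveloping algebras of finite dimensional solvable Lie algebras, for group algebras of polycyclic-by-finite groups, and for fully bounded noetherian rings. In particular it holds for all noetherian PI rings. The theory left the following basic problem open; see \cite[Chapter 7]{Jat}, \cite{War}, and the appendix of \cite{GW}.

\begin{que}\label{que}
Let $R$ be a noetherian ring which satisfies the second layer condition, for instance a noetherian PI ring. Is every clique of $R$ classically localizable?
\end{que}

The answer is positive for finite cliques, by work of M\"uller \cite{Mu76} and Jategaonkar \cite{Jat}. For infinite cliques, \cite[Theorem 7.1.5]{Jat} reduces the question to the \emph{intersection condition}: a one-sided ideal which meets $\CC(P)$ for every $P\in X$ should meet $\CC(X)$. M\"uller \cite{Mu85} obtained a positive answer for noetherian PI algebras which are finitely generated over a field. Stafford \cite{Sta} and Warfield \cite{War} obtained one for algebras over an uncountable field, provided that the Goldie ranks of the rings $R/P$, $P\in X$, are bounded. To our knowledge no counterexample has been given, with or without a polynomial identity.

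We show that the answer to Question \ref{que} is negative.

\begin{cthm}\label{cthm:main}
There is a noetherian PI ring of Krull dimension $1$ with a clique which is neither left nor right localizable.
\end{cthm}

The dimension cannot be lowered. A noetherian ring of Krull dimension $0$ is artinian, so its cliques are finite.

We now outline the construction. It takes its basic form from the example by which Shaul \cite{Sh} recently disproved Gorenstein symmetry for noetherian rings. He forms a twisted trivial extension of a one-dimensional ring. The twist comes from shifting the generators of a coefficient division ring; these are indexed by $\mathbb{Z}$, and each element involves only finitely many of them. We also use a twisted trivial extension and such a shift, but to control links rather than injective dimension. In Section \ref{sec:gen} we attach a noetherian PI ring to a finite extension $C\subseteq B$ of commutative rings and finitely many automorphisms of $B$, and read off its cliques from the orbits of the automorphisms. That twisting by automorphisms produces infinite cliques is classical, see \cite{Mu76,Jat}.

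The difficulty is that noetherianity allows only finitely many twists, while we want one orbit to contain almost all closed points of a variety over an algebraically closed field $K$. This is resolved in Section \ref{sec:field} by letting the twists act on $K$ itself. The shift, together with one further automorphism, turns out to be transitive on the transcendental elements of $K$. In Section \ref{sec:node} we take for $C$ the ring of a nodal curve over $K$, and obtain a more precise form of Theorem \ref{cthm:main}:

\begin{cthm}\label{cthm:precise}
Over every countable field $\kk$ there is a $\kk$-algebra $T$, with a maximal ideal $Q$, such that:
\begin{enumerate}
\item $T$ is a noetherian PI ring of left and right Krull dimension $1$.
\item The maximal ideals of $T$ other than $Q$ form a single clique $X$.
\item A square matrix over $T$ which is invertible modulo every $P\in X$ is invertible. In particular, $\CC(X)$ is the group of units of $T$.
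\item $X$ fails the intersection condition, and is not localizable, on either side.
\end{enumerate}
\end{cthm}

By (3), inverting matrices instead of elements does not help. In this example $\CC(X)$ is an Ore set, but is too small. Section \ref{sec:Ore} shows that the Ore condition itself can fail, and that nilpotent elements are not the cause.

\begin{cthm}\label{cthm:domain}
Over every countable field $\kk$ there is a $\kk$-algebra $R$ which is a noetherian PI domain, and a clique $X$ of maximal ideals of $R$, such that $\CC(X)$ is neither a left nor a right Ore set.
\end{cthm}

Together with the theorem of Stafford and Warfield, this determines the fields over which Question \ref{que} has a positive answer for PI algebras: they are exactly the uncountable ones (Corollary \ref{cor:fields}). We do not address cliques with unbounded Goldie ranks over uncountable fields, nor the special cases of enveloping algebras and group algebras.

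Lastly, one may try to replace rings of fractions by flat ring epimorphisms. Section \ref{sec:flat} rules this out.

\begin{cthm}\label{cthm:flat}
Over every countable field $\kk$ there is a noetherian PI $\kk$-algebra $T$ of Krull dimension $2$, with a clique $X$ of maximal ideals and a maximal ideal $Q\notin X$, which has the following property. If $T\to S$ is a ring epimorphism, $S$ is flat as a left $T$-module, and $QS=S$, then $PS=S$ for some $P\in X$.
\end{cthm}

\section{A general construction with prescribed cliques}\label{sec:gen}

We begin with the definition of a link. Let $P,Q$ be primes of a noetherian ring $R$. One writes $P\link Q$ if there is an ideal $J$ with $PQ\subseteq J\subsetneq P\cap Q$, such that $(P\cap Q)/J$ is torsion-free as a left $R/P$-module and as a right $R/Q$-module. Cliques are the classes of the equivalence relation generated by $\link$. The following standard facts are all that we need about links.

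\begin{lem}\label{lem:links}
Let $P,Q$ be primes of a noetherian ring $R$.
\begin{enumerate}
\item If $P\link Q$, then $R/P$ is artinian if and only if $R/Q$ is.
\item If $R/P$ and $R/Q$ are artinian, then $P\link Q$ if and only if $PQ\ne P\cap Q$.
\item If $P\link Q$, then $P$ and $Q$ contain the same central elements of $R$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) and (3), let $L=(P\cap Q)/J$ be the bimodule giving the link. By symmetry it suffices to prove one implication in each.
\begin{enumerate}
\item If $R/P$ is artinian, then $L$ has finite length on the left. By Lenagan's theorem \cite[Theorem 4.1.6]{MR}, a bimodule which has finite length on one side and is noetherian on the other has finite length on both. So $R/Q$ has a simple torsion-free right module. Such a module is isomorphic to a minimal right ideal, and a prime noetherian ring with a minimal right ideal is artinian.
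\item Every module over a simple artinian ring is torsion-free, so one may take $J=PQ$.
\item If $z\in P$ is central, then $Lz=zL=0$. A non-zero central element of the prime ring $R/Q$ is regular, and $L$ is non-zero and torsion-free. Hence $z\in Q$.\qedhere
\end{enumerate}
\end{proof}

For the rest of this section, fix a field $\kk$ and commutative noetherian $\kk$-algebras $C\subseteq B$, with $B$ finitely generated as a $C$-module. Fix also $\kk$-algebra automorphisms $g_1,\dots,g_r$ of $B$. They are not assumed to preserve $C$. Since $B$ is integral over $C$, the rule $\n\mapsto\n\cap C$ is a surjection $\opn{Max}(B)\to\opn{Max}(C)$ between the sets of maximal ideals.

Let $M=\bigoplus_{i=1}^r\epsilon_iB$ be a sum of $r$ copies of $B$, made into a $C$-$C$-bimodule by
\[
c\cdot(\epsilon_ib)=\epsilon_i\,g_i(c)b,\qquad (\epsilon_ib)\cdot c=\epsilon_i\,bc,\qquad c\in C,\ b\in B.
\]
The ring we shall study is the trivial extension
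\begin{equation}\label{eqn:T}
T=T(C,B;g_1,\dots,g_r):=C\ltimes M.
\end{equation}
Thus $T=C\oplus M$, where $C$ is a subring and $M$ is an ideal with $M^2=0$. It is a $\kk$-algebra because the $g_i$ are $\kk$-linear.

\begin{prop}\label{prop:basic}
The ring $T$ is a noetherian PI ring, and its left and right Krull dimensions equal $\dim(C)$. Its maximal ideals are the ideals $P_\p:=\p\oplus M$ with $\p\in\opn{Max}(C)$, and each $T/P_\p$ is a field.
\end{prop}
\begin{proof}
Write $B=\sum_j Cb_j$ with finitely many $b_j$. Then also $B=\sum_j g_i(C)g_i(b_j)$. So $M$ is generated by the $\epsilon_ib_j$ as a right $C$-module, and by the $\epsilon_ig_i(b_j)$ as a left $C$-module. Hence $T$ is a noetherian $C$-module on both sides, and is therefore a noetherian ring. All commutators lie in $M$, so $T$ satisfies the identity $[x_1,x_2][x_3,x_4]=0$. The remaining claims hold because $M$ is nilpotent and $T/M\cong C$.
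\end{proof}

Next we compute the links between these ideals.

\begin{lem}\label{lem:Tlinks}
Let $\p\ne\q$ be maximal ideals of $C$. Then $P_\p\link P_\q$ if and only if there are $\n\in\opn{Max}(B)$ and $1\le i\le r$ with $\p=\n\cap C$ and $\q=g_i(\n)\cap C$.
\end{lem}
\begin{proof}
We have $P_\p\cap P_\q=(\p\cap\q)\oplus M$ and $P_\p P_\q=\p\q\oplus(\p M+M\q)$. As $\p$ and $\q$ are comaximal, $\p\cap\q=\p\q$. Therefore
\[
(P_\p\cap P_\q)/P_\p P_\q\cong M/(\p M+M\q)\cong\bigoplus_{i=1}^r B/\bigl(g_i(\p)B+\q B\bigr).
\]
By Lemma \ref{lem:links}(2), there is a link exactly when one of the summands is non-zero. The $i$-th summand is non-zero if and only if some maximal ideal of $B$ contains $g_i(\p)$ and $\q$. Writing that maximal ideal as $g_i(\n)$ gives the stated condition.
\end{proof}

Let $\sim$ be the equivalence relation on $\opn{Max}(C)$ generated by
\begin{equation}\label{eqn:sim}
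\n\cap C\ \sim\ g_i(\n)\cap C,\qquad \n\in\opn{Max}(B),\quad 1\le i\le r.
\end{equation}
The outcome of this section is the following description.

\begin{thm}\label{thm:cliques}
Let $Y\subseteq\opn{Max}(C)$ be an equivalence class of $\sim$. Then $X=\{P_\p\mid\p\in Y\}$ is a clique of $T$, and
\[
\CC(X)=\{c+m\mid c\in C,\ m\in M,\ c\notin\p\text{ for all }\p\in Y\}.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:links}(1), a prime linked to or from a maximal ideal of $T$ is maximal. So the first claim follows from Lemma \ref{lem:Tlinks}. Since $T/P_\p$ is a field, $\CC(P_\p)=T\setminus P_\p$, which gives the second.
\end{proof}

\section{An algebraically closed field with two automorphisms}\label{sec:field}

From now on $\kk$ is a countable field, with algebraic closure $\kbar$. Let $t_n$, $n\in\mathbb{Z}$, be indeterminates, and let $K$ be an algebraic closure of $\kbar(t_n\mid n\in\mathbb{Z})$. The field $K$ is countable. We abbreviate $t=t_0$. This section is devoted to the following result and its consequences for the line and the plane over $K$.

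\begin{thm}\label{thm:field}
There are $\kbar$-automorphisms $\sigma,\tau$ of $K$ such that every $a\in K\setminus\kbar$ has the form $\sigma^{-n}\tau\sigma^n(t)$ for some $n\ge1$. In particular, the group $H=\langle\sigma,\tau\rangle$ acts transitively on $K\setminus\kbar$.
\end{thm}

The proof extends partial automorphisms step by step. Arguments of this kind are familiar from the construction of dense finitely generated subgroups of automorphism groups of countable structures, see \cite{Mac,KR}.

For $\sigma$ we take any extension to $K$ of the $\kbar$-automorphism $t_n\mapsto t_{n+1}$. For a finite set $I\subseteq\mathbb{Z}$, let $K_I$ be the algebraic closure of $\kbar(t_n\mid n\in I)$ in $K$. Then $K=\bigcup_I K_I$ and $\sigma(K_I)=K_{I+1}$.

\begin{lem}\label{lem:KI}
Let $I,J\subseteq\mathbb{Z}$ be finite.
\begin{enumerate}
\item If $I\cap J=\emptyset$, then $K_I\cap K_J=\kbar$.
\item Every $\kbar$-isomorphism between two intermediate fields of $K_I/\kbar$ extends to an automorphism of $K_I$.
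\end{enumerate}
\end{lem}
\begin{proof}\quad
\begin{enumerate}
\item An element of $K_I\cap K_J$ outside $\kbar$ would belong to a transcendence basis of $K_I$ and to one of $K_J$. Then $K_{I\cup J}$ would have transcendence degree less than $|I|+|J|$ over $\kbar$, which is false.
\item The field $K_I$ has the same finite transcendence degree over the two subfields. Extend the isomorphism by matching two transcendence bases, and then pass to algebraic closures.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Write $L_m=K_{\{-m,\dots,m\}}$, and list the elements of $K\setminus\kbar$ as $a_1,a_2,\dots$. We construct integers $0=m_0<m_1<\cdots$ and $\kbar$-automorphisms $\tau_j$ of $L_{m_j}$, each extending the previous one, such that for every $j\ge1$,
\begin{equation}\label{eqn:tauj}
\tau_j(t_n)=\sigma^n(a_j)\quad\text{for some }1\le n\le m_j.
\end{equation}

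Let $\tau_0$ be the identity, and suppose $\tau_{j-1}$ is given. Choose $m\ge m_{j-1}$ with $a_j\in L_m$, and use Lemma \ref{lem:KI}(2) to extend $\tau_{j-1}$ to an automorphism $\tau'$ of $L_m$. Put $n=2m+1$ and $m_j=3m+1$. Both $t_n$ and $\sigma^n(a_j)$ lie in $K_{\{m+1,\dots,3m+1\}}$, and neither lies in $\kbar$. By Lemma \ref{lem:KI}(1), neither lies in $L_m$. As $L_m$ is algebraically closed, each of them is transcendental over $L_m$. Hence $\tau'$ extends to an isomorphism
\[
L_m(t_n)\to L_m(\sigma^n(a_j)),\qquad t_n\mapsto\sigma^n(a_j),
\]
between subfields of $L_{m_j}$. By Lemma \ref{lem:KI}(2), it extends further to an automorphism $\tau_j$ of $L_{m_j}$, and \eqref{eqn:tauj} holds.

The union $\tau$ of the $\tau_j$ is an automorphism of $K=\bigcup_jL_{m_j}$. Since $t_n=\sigma^n(t)$, equation \eqref{eqn:tauj} says that $a_j=\sigma^{-n}\tau\sigma^n(t)$.
\end{proof}

We let $H$ act on $K[x]$ and on $K[x,y]$ through the coefficients, fixing the variables. The maximal ideals of $K[x]$ are the ideals $\n_a=(x-a)$ with $a\in K$, and $h(\n_a)=\n_{h(a)}$ for $h\in H$. Let $\mu$ be the $K$-automorphism of $K[x]$ with $\mu(x)=t^{-1}x$, so that $\mu(\n_a)=\n_{ta}$.

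\begin{cor}\label{cor:line}
The group of automorphisms of $K[x]$ generated by $\sigma,\tau,\mu$ fixes $\n_0$, and is transitive on the other maximal ideals.
\end{cor}
\begin{proof}
Each generator fixes $\n_0$. For $h\in H$ we have $h\mu h^{-1}(\n_a)=\n_{h(t)a}$. So by Theorem \ref{thm:field}, the group realizes the permutation $\n_a\mapsto\n_{ca}$ for every $c\in K\setminus\kbar$. A non-zero $c\in\kbar$ is the product of the two elements $ct$ and $t^{-1}$ of $K\setminus\kbar$. Thus the group realizes this permutation for every $c\in K^\times$.
\end{proof}

\begin{cor}\label{cor:plane}
There are five $\kk$-algebra automorphisms of $K[x,y]$ which fix the ideal $(x,y)$, and generate a group which is transitive on the other maximal ideals.
\end{cor}
\begin{proof}
Identify the maximal ideals with the points of $K^2$. Take $\sigma$, $\tau$, and the linear changes of variables which send the point $(a,b)$ to $(ta,b)$, to $(b,a)$, and to $(a+b,b)$. As in the previous proof, the group realizes $(a,b)\mapsto(ca,b)$ for all $c\in K^\times$. Using the swap, it realizes all invertible diagonal matrices, and every non-zero point lies in the orbit of $(0,1)$ or of $(1,1)$. The last generator sends $(0,1)$ to $(1,1)$.
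\end{proof}

\section{A nodal curve}\label{sec:node}

Taking $C=B=K[x]$ in Section \ref{sec:gen}, with the automorphisms $\sigma,\tau,\mu$, already gives a clique which omits only one maximal ideal. This is not yet a counterexample, because the function $x$ vanishes at the omitted point and nowhere else. We remove $x$ and its powers from $C$ by gluing two points of the line. Put
\begin{equation}\label{eqn:C}
B=K[x],\qquad C=\{f\in B\mid f(1)=f(t)\}=K+(x-1)(x-t)B.
\end{equation}
The effect is that the origin has infinite order in the Picard group of $C$. The connection between classes of infinite order and the failure of infinite prime avoidance goes back to Reis and Viswanathan \cite{RV}.

We have $B=C+Cx$. The Eakin--Nagata theorem \cite[Theorem 3.7]{Mat} states that if a commutative noetherian ring is a finitely generated module over a subring, then that subring is noetherian. So $C$ is noetherian, and it has dimension $1$. Its maximal ideals are the ideals $\p_a=\n_a\cap C$ with $a\in K$.

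\begin{lem}\label{lem:node}
The ring $C$ has the following properties:
\begin{enumerate}
\item If $a\ne0$, then $\p_a\ne\p_0$.
\item If $f\in C$ and $f\notin\p_a$ for all $a\ne0$, then $f\in K^\times$.
\end{enumerate}
\end{lem}
\begin{proof}\quad
\begin{enumerate}
\item Let $p=(x-1)(x-t)$. If $a\in\{1,t\}$, then $p\in\p_a\setminus\p_0$. For any other $a\neq 0$, we have $xp\in\p_0\setminus\p_a$.
\item The polynomial $f$ has no non-zero root in the algebraically closed field $K$, so $f=cx^d$ with $c\in K^\times$ and $d\ge0$. The condition $f(1)=f(t)$ gives $t^d=1$. Since $t$ is transcendental over $\kk$, we get $d=0$.\qedhere
\end{enumerate}
\end{proof}

We can now prove Theorem \ref{cthm:precise}, and with it Theorem \ref{cthm:main}.

\begin{proof}[Proof of Theorem \ref{cthm:precise}]
Let $T=T(C,B;\sigma,\tau,\mu)$, with $C\subseteq B$ as in \eqref{eqn:C}. Put $Q=P_{\p_0}$ and $X=\{P_{\p_a}\mid a\in K^\times\}$.
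\begin{enumerate}
\item This is Proposition \ref{prop:basic}.
\item By Lemma \ref{lem:node}(1), $X$ is the set of maximal ideals different from $Q$, and $\n_0$ is the only maximal ideal of $B$ over $\p_0$. By Corollary \ref{cor:line}, the relation \eqref{eqn:sim} therefore has exactly two classes, $\{\p_0\}$ and $\{\p_a\mid a\ne0\}$. So $X$ is a clique by Theorem \ref{thm:cliques}.
\item Suppose a square matrix over $T$ is invertible modulo every $P\in X$. Its image over $T/M=C$ has a determinant which lies in no $\p_a$ with $a\ne0$. By Lemma \ref{lem:node}(2), this determinant is a unit. So the matrix is invertible modulo the nilpotent ideal $M$, and hence invertible.
\item For $P\in X$ we have $Q\not\subseteq P$, so the ideal $Q$ meets $\CC(P)=T\setminus P$. By (3), it does not meet $\CC(X)$. Thus the intersection condition fails on both sides. Also by (3), the left and right rings of fractions with respect to $\CC(X)$ are $T$ itself. The ideal $Q$ is left and right primitive and is not in $X$, so $X$ is localizable on neither side.\qedhere
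\end{enumerate}
\end{proof}

\section{Failure of the Ore condition in a domain}\label{sec:Ore}

In this section we prove Theorem \ref{cthm:domain}. The domain will be a subring of a skew polynomial ring, and will have a ring of the form \eqref{eqn:T} as a factor. To keep it PI, we use a single automorphism of finite order, and move the automorphisms $\sigma,\tau,\mu$ into the gluing. We keep the notation $C\subseteq B=K[x]$ of \eqref{eqn:C}.

\subsection{A glued surface}

Choose $n\in\{4,5\}$ invertible in $\kk$, and a primitive $n$-th root of unity $\zeta\in\kbar$. Let $h_0,\dots,h_{n-1}$ be the automorphisms of $B$ given by
\[
h_0=1,\quad h_1=\sigma,\quad h_2=\tau,\quad h_3=\mu,
\]
and $h_4=1$ if $n=5$. Let $B'=K[x,z]$, and let $\theta$ be its $K[x]$-automorphism with $\theta(z)=\zeta z$.

We shall glue together the $n$ lines $z=\zeta^i$ and the point $(x,z)=(0,t)$; this is a pinching in the sense of \cite{Fer}. Consider the $\kk$-algebra maps
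\begin{align*}
\rho&:B'\to B^n\times K, & \rho(b)&=\bigl(b(x,1),b(x,\zeta),\dots,b(x,\zeta^{n-1});\ b(0,t)\bigr),\\
\delta&:C\to B^n\times K, & \delta(f)&=\bigl(h_0(f),h_1(f),\dots,h_{n-1}(f);\ f(0)\bigr).
\end{align*}
The ideals $(z-\zeta^i)$ and $(x,z-t)$ are pairwise comaximal, so $\rho$ is surjective. The map $\delta$ is injective. Define
\[
C'=\rho^{-1}(\delta(C)),\qquad \pi=\delta^{-1}\circ\rho:C'\to C.
\]
The map $\pi$ is surjective, and its kernel is $I=\ker(\rho)$. Comparing last coordinates gives
\begin{equation}\label{eqn:value}
b(0,t)=\pi(b)(0)\qquad\text{for all }b\in C'.
\end{equation}
For $a\in K$, let $\p'_a=\pi^{-1}(\p_a)$, a maximal ideal of $C'$.

\begin{lem}\label{lem:Cprime}
The ring $B'$ is a finitely generated $C'$-module, and $C'$ is noetherian.
\end{lem}
\begin{proof}
Since $h_i$ is an automorphism of $B$, the ring $B$ is a finitely generated module over $h_i(C)$. The map $f\mapsto f(0)$ sends $C$ onto $K$. Hence $B'/I\cong B^n\times K$ is a finitely generated $C'$-module. As $I\subseteq C'$, lifts of its generators, together with $1$, generate $B'$. Now apply the Eakin--Nagata theorem.
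\end{proof}

So Section \ref{sec:gen} applies to $C'\subseteq B'$ and the single automorphism $\theta$.

\begin{lem}\label{lem:class}
The set $Y=\{\p'_a\mid a\in K^\times\}$ is an equivalence class of the relation \eqref{eqn:sim} attached to $(C',B';\theta)$.
\end{lem}
\begin{proof}
A maximal ideal of $B'$ lying over an element of $Y$ contains $I$. The maximal ideals containing $I$ are $(x,z-t)$ and the ideals $\n_{a,i}=(x-a,z-\zeta^i)$, with $a\in K$ and $i\in\mathbb{Z}/n$. By the definition of $C'$,
\[
(x,z-t)\cap C'=\p'_0,\qquad \n_{a,i}\cap C'=\pi^{-1}\bigl(h_i^{-1}(\n_a)\cap C\bigr).
\]
Each $h_i$ fixes $\n_0$. So by Lemma \ref{lem:node}(1), the maximal ideals of $B'$ lying over $Y$ are exactly the $\n_{a,i}$ with $a\ne0$. Since $\theta(\n_{a,i})=\n_{a,i-1}$, this set is stable under $\theta$ and $\theta^{-1}$. Hence $Y$ is a union of classes.

For fixed $a\ne0$, the ideals $\n_{a,i}$ form one $\theta$-orbit, so their contractions are equivalent. Therefore $\p'_a\sim\p'_b$ whenever $\n_b=h_i^{-1}(\n_a)$ for some $i$. By Corollary \ref{cor:line}, $Y$ is a single class.
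\end{proof}

\subsection{The domain $R$}

Let $\Lambda=B'[w;\theta]$ be the skew polynomial ring. Its elements are written uniquely as $r=\sum_j w^jr_j$ with $r_j\in B'$, and $bw=w\theta(b)$ for $b\in B'$. Note that $w\Lambda=\Lambda w$ is an ideal, and that $w^n$ is central. We define the $\kk$-subalgebra
\begin{equation}\label{eqn:R}
R=C'+w\Lambda=\{r\in\Lambda\mid r_0\in C'\}.
\end{equation}

\begin{prop}\label{prop:R}
The ring $R$ is a noetherian PI domain.
\end{prop}
\begin{proof}
The ring $\Lambda$ is a domain, and is a finitely generated module over its central subring $K[x,z^n,w^n]$. So $\Lambda$ is a PI domain, and so is its subring $R$. By Lemma \ref{lem:Cprime}, the commutative subring $C'[w^n]$ of $R$ is noetherian, and
\[
\Lambda=\bigoplus_{j=0}^{n-1}w^jB'[w^n]=\bigoplus_{j=0}^{n-1}B'[w^n]w^j
\]
is finitely generated over it on each side. Hence $R$ is a noetherian $C'[w^n]$-module on each side, and is a noetherian ring.
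\end{proof}

\begin{prop}\label{prop:Rclique}
The set $X=\{\p'_a+w\Lambda\mid a\in K^\times\}$ is a clique of maximal ideals of $R$, and
\[
\CC(X)=\{s\in R\mid\pi(s_0)\in K^\times\}.
\]
\end{prop}
\begin{proof}
Each $P\in X$ has factor ring $K$, and contains the central element $w^n$. By Lemma \ref{lem:links}, a prime $P'$ linked to or from $P$ is maximal and contains $w^n$. Since $(w\Lambda)^{n+1}=w^n\cdot w\Lambda\subseteq w^nR$, it contains $w\Lambda$.

For maximal ideals $P,P'$ containing $w\Lambda$, we have $w^2\Lambda\subseteq PP'$. So the condition $PP'\ne P\cap P'$ of Lemma \ref{lem:links}(2) can be tested in the factor ring
\[
R/w^2\Lambda=C'\oplus wB'\cong T(C',B';\theta).
\]
By Theorem \ref{thm:cliques} and Lemma \ref{lem:class}, it follows that $X$ is a clique of $R$.

An element $s$ belongs to $\CC(X)$ if and only if $\pi(s_0)\notin\p_a$ for all $a\ne0$. By Lemma \ref{lem:node}(2), this means that $\pi(s_0)\in K^\times$.
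\end{proof}

\subsection{The Ore conditions}

\begin{proof}[Proof of Theorem \ref{cthm:domain}]
Take $R$ and $X$ as in Propositions \ref{prop:R} and \ref{prop:Rclique}. By the latter and \eqref{eqn:value},
\begin{equation}\label{eqn:nonzero}
s_0(0,t)\ne0\qquad\text{for all }s\in\CC(X).
\end{equation}
The points $(0,\zeta t)$ and $(0,\zeta^{-1}t)$ differ from $(0,t)$, and lie on none of the lines $z=\zeta^i$. By the Chinese remainder theorem, there is $c\in B'$ which vanishes at both and satisfies $\rho(c)=1$. Then $c\in C'$ and $\pi(c)=1$, so $c\in\CC(X)$. Both $\theta(c)$ and $\theta^{-1}(c)$ vanish at $(0,t)$.

If $\CC(X)$ were a right Ore set, we would have $ws=cr$ for some $s\in\CC(X)$ and $r\in R$. Comparing coefficients of $w$ gives $s_0=\theta(c)r_1$. So $s_0(0,t)=0$, contrary to \eqref{eqn:nonzero}.

If $\CC(X)$ were a left Ore set, we would have $sw=rc$ for some $s\in\CC(X)$ and $r\in R$. Comparing coefficients of $w$ gives $\theta(s_0)=r_1c$. Then $s_0=\theta^{-1}(r_1)\theta^{-1}(c)$ vanishes at $(0,t)$, again contrary to \eqref{eqn:nonzero}.
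\end{proof}

The restriction on the base field is necessary:

\begin{cor}\label{cor:fields}
For an arbitrary field $F$, the following are equivalent:
\begin{enumerate}
\item $F$ is uncountable.
\item Every clique of every noetherian PI $F$-algebra is classically localizable.
\item For every $F$-algebra which is a noetherian PI domain, and every clique $X$ of it, $\CC(X)$ is a right Ore set.
\end{enumerate}
\end{cor}
\begin{proof}
A noetherian PI ring satisfies the second layer condition, and the Goldie ranks of its prime factors are bounded in terms of the degree of an identity. So (1) implies (2) by the theorem of Stafford \cite{Sta} and Warfield \cite{War} recalled in the introduction. By definition (2) implies (3), and (3) implies (1) by Theorem \ref{cthm:domain}.
\end{proof}

\section{Flat epimorphisms}\label{sec:flat}

A ring map $T\to S$ is an epimorphism if and only if the multiplication map $S\otimes_TS\to S$ is bijective. Every right Ore localization is an epimorphism for which $S$ is flat as a left $T$-module, but there are other maps with these two properties; see \cite[Chapter XI]{Ste}. For instance, removing the origin from the nodal curve of Section \ref{sec:node} leaves an affine curve, and so gives a flat epimorphism out of its coordinate ring. To exclude such maps we pass to the punctured plane, which is not affine.

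In this section let $A=K[x,y]$ and $\m=(x,y)$. Let $g_1,\dots,g_5$ be the automorphisms of Corollary \ref{cor:plane}, and put
\[
T=T(A,A;g_1,\dots,g_5)=A\ltimes M,\qquad Q=\m\oplus M.
\]
By Proposition \ref{prop:basic}, $T$ is a noetherian PI $\kk$-algebra of Krull dimension $2$. By Theorem \ref{thm:cliques}, its maximal ideals other than $Q$ form a clique $X$. Since each $g_i$ fixes $\m$,
\begin{equation}\label{eqn:mM}
\m M=M\m.
\end{equation}

Fix a ring epimorphism $T\to S$ with $S$ flat as a left $T$-module. Call a right $T$-module $N$ \emph{null} if $N\otimes_TS=0$. By flatness, subquotients of null modules are null. For an ideal $J$, the module $T/J$ is null if and only if $JS=S$. Let $\eta_N:N\to N\otimes_TS$ be the canonical map. Since $T\to S$ is an epimorphism, $\eta_N\otimes_TS$ is bijective, so the kernel and cokernel of $\eta_N$ are null.

\begin{lem}\label{lem:socle}
Suppose $PS\ne S$ for all $P\in X$. Then every non-zero null module contains a copy of $T/Q$.
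\end{lem}
\begin{proof}
As $M^2=0$, such a module has a non-zero submodule killed by $M$. This is a module over $T/M=A$, so it contains a copy of $A/\p$ for some prime $\p$. All simple quotients of $A/\p$ are null. By the hypothesis, $\m$ is therefore the only maximal ideal containing $\p$, and the Nullstellensatz gives $\p=\m$.
\end{proof}

\begin{lem}\label{lem:eta}
Suppose $PS\ne S$ for all $P\in X$, and $QS=S$. Then $\eta_A$ is bijective, where $A=T/M$ is viewed as a right $T$-module.
\end{lem}
\begin{proof}
No non-zero element of $A$ is killed by $\m$, so $\ker(\eta_A)=0$ by Lemma \ref{lem:socle}. Suppose $\eta_A$ is not surjective. By the same lemma, there is a $T$-submodule $E$ with
\[
A\subseteq E\subseteq A\otimes_TS,\qquad E/A\cong T/Q.
\]
Since $x,y$ is a regular sequence in $A$, we have $\opn{Ext}^1_A(A/\m,A)=0$. So the inclusion $A\subseteq E$ splits over the subring $A$ of $T$, and there is $e\in E\setminus A$ with $e\m=0$.

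As $M$ kills $E/A$, we have $eM\subseteq A$. By \eqref{eqn:mM}, $eM\m=e\m M=0$, which forces $eM=0$. Thus $eQ=0$. But $e$ belongs to the $S$-module $A\otimes_TS$, so $eS=eQS=0$. This contradicts $e\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cthm:flat}]
Take $T$, $X$ and $Q$ as above. Suppose that $QS=S$, while $PS\ne S$ for all $P\in X$. There is an exact sequence of right $T$-modules
\[
A\oplus A\xrightarrow{\ (x\ \ y)\ }A\longrightarrow T/Q\longrightarrow0.
\]
By Lemma \ref{lem:eta} and the right exactness of $-\otimes_TS$, the map $\eta_{T/Q}$ is bijective. This is impossible, because $T/Q\ne0$ and $(T/Q)\otimes_TS=S/QS=0$.
\end{proof}

\end{document}
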